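\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Entanglement-Free Phase Estimation: Asymptotic Analysis and a Strict Gap to the Heisenberg Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With $N$ queries to an unknown phase shift, the smallest possible mean square error is asymptotically $\pi^2/N^2$. Adaptive single-qubit protocols reach this scaling without entanglement, but all known ones have a larger constant. In this paper, we prove that a larger constant is unavoidable: every such protocol has mean square error at least $(\pi^2+\gamma)/N^2$ for large $N$, where $\gamma>0$ is absolute. The same holds for probes of any bounded dimension. More generally, we show that the constant $\pi^2$ can be approached only if a single coherent run contains all but $o(N)$ of the queries. Both results also hold when the error criterion is the probability of missing a confidence interval. The proof passes to a local scaling limit and shows that the zeros of the optimal error distribution are incompatible with a complete intermediate measurement. It does not give a numerical value for $\gamma$. When shots are counted instead of queries, we find the exact optimum: $n$ adaptive Ramsey shots have minimum mean square error $2^{1-n}$.
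\end{abstract}

\section{Introduction}\label{sec:intro}

Estimating an unknown phase is a basic task in interferometry and in quantum algorithms~\cite{kitaev}. Its cost is usually measured by the number $N$ of queries to the phase shift. The best mean square error (MSE) is $(\pi^2+o(1))/N^2$, which is known as the exact Heisenberg limit~\cite{luis,vandam,gorecki}. If the aim is instead to lie within $c/N$ of the true phase, the best success probability is given by a prolate spheroidal eigenvalue~\cite{imai}. In both cases, the optimal protocol prepares an entangled control register and remains coherent through all $N$ queries.

A simpler approach uses one qubit at a time. The qubit passes through the phase shift several times and is then measured, and only the classical outcome is used to choose the next experiment. The semiclassical Fourier transform~\cite{griffiths} is of this type, as are robust phase estimation~\cite{kimmel} and adaptive Bayesian methods~\cite{smith,neeve}. Higgins \textit{et al.}~\cite{higgins} showed that this approach achieves an MSE of order $1/N^2$, and the theory was developed in~\cite{berry}. The root mean square error reported in~\cite{higgins} is about $1.56$ times the exact limit. Simulations in~\cite{neeve} reduce this factor to about $1.43$.

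It is natural to ask whether better adaptive rules can bring the factor down to one. The exact limit was approached experimentally for $N=3$ by combining adaptivity with entanglement~\cite{daryanoosh}. Najafi, Costa and Berry~\cite{najafi} showed that it can be attained for arbitrarily large $N$ with two control qubits, one of which retains quantum information while the other is measured. They state that one control qubit does not suffice. However, we know of no proof that the gap persists as $N\to\infty$ for all single-qubit protocols.

The available lower bounds do not decide this question. If no coherent run has more than $T$ queries, Fisher information gives an MSE of at least about $1/(NT)$; see~\cite{berry,kimura} for bounds of this kind. This falls below $\pi^2/N^2$ as soon as $T>N/\pi^2$. Ambainis, Gily\'en and Kokainis~\cite{ambainis} recently established the optimal tradeoff between run length and total query count up to constant factors, whereas the question here concerns the constant itself.

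In this paper, we answer the question in the negative. Our results are the following.
\begin{itemize}
\item We show that one complete measurement, made after between $\alpha N$ and $(1-\alpha)N$ queries, raises the optimal risk by a constant depending only on $\alpha$ and the loss. This holds with unlimited entanglement on both sides of the measurement. Hence the optimal risk is asymptotically attainable with runs of length at most $T$ if and only if $T/N\to1$.
\item We deduce that protocols whose probes have bounded dimension stay a constant away from the optimum. This covers all entanglement-free multipass protocols, separately measured NOON states, and single-qubit protocols with arbitrary rotations between queries. Together with~\cite{najafi}, it shows that two control qubits are necessary and sufficient for the exact Heisenberg limit.
\item We determine the minimum MSE of $n$ adaptive Ramsey shots of unlimited length, a resource model studied in~\cite{sergeevich,ferrie,hall}. It equals $2^{1-n}$, whereas counting outcomes gives only a lower bound of order $4^{-n}$.
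\end{itemize}
The first two results hold both for the MSE and for confidence intervals.

\textit{Notation}: The uniform probability measure on the circle $\R/2\pi\Z$ is $\mu$, and $\|\cdot\|_1$ is the norm of $L^1(\mu)$. The set of nonnegative trigonometric polynomials of degree at most $d$ is $\cT_d$. On $\R$, we write $\hat f(\xi)=\int f(x)e^{-2\pi i\xi x}dx$. The \emph{spectrum} of $f$ is the support of $\hat f$ as a distribution, and $*$ denotes convolution. Throughout, $\omega(x)=(1+|x|)^{-3/2}$, and $C$ is a constant that does not depend on $N$.

\section{Protocol Description and Problem Formulation}\label{sec:model}

A query applies $U_\theta=\mathrm{diag}(1,e^{i\theta})$ to one qubit, where $\theta$ has distribution $\mu$. A \emph{run} of length $t\ge0$ prepares a finite-dimensional system and makes $t$ queries, interleaved with arbitrary quantum channels that do not depend on $\theta$. It ends with a measurement having finitely many outcomes, after which the system is discarded. Partial measurements may be made inside a run, with their results stored in the system. The \emph{output dimension} of a run is the dimension of the space on which its final measurement acts. A single qubit and a NOON state both have output dimension two.

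A \emph{protocol} with budget $N$ is a finite decision tree. Each internal node specifies a run, and its children correspond to the outcomes of that run. Each leaf $y$ specifies an estimate $a_y$. The run lengths along every path add up to at most $N$. Random choices are modeled by runs of length zero.

By the polynomial method~\cite{beals,vandam}, the outcome probabilities of a run of length $t$ belong to $\cT_t$. Let $d_v$ be the number of queries made before node $v$, and let $L_v(\theta)$ be the probability of reaching $v$. Then $L_v\in\cT_{d_v}$, and the leaves $y$ below $v$ satisfy
\begin{equation}\label{eq:factor}
L_y=L_v\,q_{y|v},\qquad q_{y|v}\in\cT_{N-d_v},\qquad \sum_y q_{y|v}=1 .
\end{equation}
We write $m_v=\int L_v\,d\mu$, and ignore nodes with $m_v=0$.

We consider two losses, as functions of the error $\Delta\in(-\pi,\pi]$:
\begin{align}
r_N(\Delta)&=4N^2\sin^2(\Delta/2),\label{eq:mse}\\
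r_N(\Delta)&=\mathbf 1\{|\Delta|>c/N\},\label{eq:conf}
\end{align}
where $c>0$ is fixed. Loss~\eqref{eq:mse} is the usual periodic squared error, multiplied by $N^2$. It is at most $N^2\Delta^2$, so our lower bounds also apply to the ordinary squared error. The \emph{risk} of a protocol is
\begin{equation}
R=\sum_y\int r_N(\theta-a_y)L_y(\theta)\,d\mu(\theta).
\end{equation}

Let $R_N^*$ be the minimum risk with budget $N$. It converges to $R^*=\pi^2$ for loss~\eqref{eq:mse}, and to $R^*=1-\Lambda$ for loss~\eqref{eq:conf}~\cite{vandam,imai}. Here $\Lambda\in(0,1)$ is the largest eigenvalue of the operator on $L^2[0,1]$ with kernel
\begin{equation}\label{eq:sinc}
\frac{\sin c(s-s')}{\pi(s-s')}.
\end{equation}
Our problem is to decide which classes of protocols can approach $R^*$.

\section{Performance Analysis Under a Query Budget}

We first show that a nearly optimal protocol must reproduce one particular error distribution. We then show that this distribution cannot be produced in two stages, and apply the result to general protocols. Unless a loss is named, each statement holds for both losses, and its constants may depend on $c$.

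\subsection{Error Distribution of a Nearly Optimal Protocol}

For loss~\eqref{eq:mse}, let $g(s)=\sqrt2\sin\pi s$. For loss~\eqref{eq:conf}, let $g$ be the normalized eigenfunction of~\eqref{eq:sinc} for the eigenvalue $\Lambda$. This eigenvalue is simple, and $g$ is smooth and can be taken positive~\cite{slepian}. Define
\begin{align}
k(x)&=\Big|\int_0^1g(s)e^{2\pi isx}ds\Big|^2,\\
K_N(\theta)&=N\sum_{j\in\Z}k\Big(\frac{N\theta}{2\pi}+jN\Big).
\end{align}
Then $k$ is an even probability density on $\R$, and $\int K_N\,d\mu=1$. The function $k$ extends to an entire function, and integration by parts gives $k(x)\le C(1+|x|)^{-2}$ on $\R$. Its transform vanishes for $|\xi|\ge1$ and equals
\begin{equation}\label{eq:khat}
\hat k(\xi)=\int_0^{1-|\xi|}g(s)g(s+|\xi|)\,ds,\qquad |\xi|<1 .
\end{equation}
In particular, $\hat k$ is smooth and positive for $0<|\xi|<1$.

The next lemma is a stability version of the optimality results in~\cite{vandam,imai}.

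\begin{lemma}\label{lem:stab}
There are $\kappa>0$ and $\eta_N\to0$ such that the following holds for all large $N$. Let $p\in\cT_N$ have mean one, let $a$ be any phase, and put $J=\int r_N(\theta-a)p(\theta)\,d\mu$. Then $J\ge R_N^*$, and
\begin{equation}
\|p-K_N(\cdot-a)\|_1\le\eta_N+2\sqrt{(J-R_N^*)/\kappa}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:stab}.
\end{proof}

We also need to know where $k$ vanishes. Let $\mathcal Z$ be its set of complex zeros. For loss~\eqref{eq:mse}, direct integration gives
\begin{equation}\label{eq:ksine}
k(x)=\frac{8\cos^2\pi x}{\pi^2(1-4x^2)^2}.
\end{equation}
Thus $\mathcal Z=\{\pm\frac32,\pm\frac52,\dots\}$, while $k(\pm\frac12)=\frac12$. The zeros for the other loss have no such periodic structure.

\begin{lemma}\label{lem:prolate}
For loss~\eqref{eq:conf}, the set $\mathcal Z\cap(\mathcal Z+h)$ is finite for every real $h\ne0$.
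\end{lemma}
\begin{proof}
See Appendix~\ref{app:prolate}.
\end{proof}

\subsection{Risk After One Complete Measurement}

Suppose that everything is measured after $d$ queries. By~\eqref{eq:factor}, the likelihoods of all leaves below the resulting node share a factor of degree at most $d$. If the protocol is nearly optimal, they are also close to multiples of translates of $K_N$. Lemma~\ref{lem:limit} turns these two properties into exact identities on the real line, and Lemma~\ref{lem:none} shows that the identities are inconsistent.

\begin{lemma}\label{lem:limit}
Consider a sequence $N\to\infty$ with $d/N\to\delta\in(0,1)$, and put $\rho=1-\delta$. For each $N$ in the sequence, let $L\in\cT_d$ have mean one, let $\{q_y\}\subset\cT_{N-d}$ be a finite family with sum one, and let $\{a_y\}$ be phases. Suppose that
\begin{equation}\label{eq:two}
\sum_y\int r_N(\theta-a_y)L(\theta)q_y(\theta)\,d\mu(\theta)
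\end{equation}
tends to $R^*$. Then there are an entire function $\ell\not\equiv0$ and a positive measure $\nu$ on $\R$, with $\int\omega\ell\,dx<\infty$ and $\int\omega\,d\nu<\infty$, such that:
\begin{enumerate}
\item[(i)] $\ell=k*\nu$ on $\R$, and the spectrum of $\ell$ lies in $[-\delta,\delta]$;
\item[(ii)] for every bounded interval $U$ whose endpoints are not atoms of $\nu$, we have $k*(\nu|_U)=\ell q_U$, where $q_U$ is entire, satisfies $0\le q_U\le1$ on $\R$, and has spectrum in $[-\rho,\rho]$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:limit}.
\end{proof}

\begin{lemma}\label{lem:none}
No pair $(\ell,\nu)$ has the properties listed in Lemma~\ref{lem:limit}, for any $\delta\in(0,1)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:none}.
\end{proof}

Informally, $\ell$ is the posterior after the first stage, and $\nu$ describes where the final estimates fall. Every zero of $\ell$ must be a zero of every translate of $k$ that is used. For confidence intervals, this leaves only one possible estimate. For the MSE, it confines the estimates to a lattice, and aliasing on that lattice gives the contradiction.

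\begin{proposition}\label{prop:cut}
For every $\alpha\in(0,\frac12)$ there are $\gamma>0$ and $N_0$ with the following property. If $N\ge N_0$ and $\alpha N\le d\le(1-\alpha)N$, then~\eqref{eq:two} is at least $R^*+\gamma$ for every $L\in\cT_d$ of mean one, every finite family $\{q_y\}\subset\cT_{N-d}$ with sum one, and all estimates $\{a_y\}$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence $N\to\infty$ along which~\eqref{eq:two} is at most $R^*+o(1)$. By Lemma~\ref{lem:stab}, it is also at least $R_N^*$, so it tends to $R^*$. Along a subsequence, $d/N\to\delta\in[\alpha,1-\alpha]$. Lemmas~\ref{lem:limit} and~\ref{lem:none} now contradict each other.
\end{proof}

\subsection{Overall Risk of a Protocol with Many Runs}

We now apply Proposition~\ref{prop:cut} to the nodes of an arbitrary protocol. Let $T_{\max}$ be the length of the longest run that is executed. This is a random variable, since the lengths are chosen adaptively.

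\begin{proposition}\label{prop:length}
For every $\beta\in(0,1)$ there is $\gamma>0$ such that, for all large $N$, every protocol with budget $N$ satisfies
\begin{equation}\label{eq:length}
R\ge R_N^*+\gamma\,\Pr\{T_{\max}\le(1-\beta)N\}.
\end{equation}
Consequently, the minimum risk among protocols with runs of length at most $T_N\le N$ tends to $R^*$ if and only if $T_N/N\to1$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:tree}.
\end{proof}

Proposition~\ref{prop:length} leaves open the possibility of one very long run. Such a run is of little use if its output is small, and this gives our main result.

\begin{proposition}\label{prop:dim}
For every integer $D\ge2$ there is $\gamma_D>0$ such that, for all large $N$, every protocol with budget $N$ whose runs have output dimension at most $D$ satisfies
\begin{equation}
R\ge R^*+\gamma_D .
\end{equation}
In particular, every adaptive single-qubit protocol has MSE at least $(\pi^2+\gamma_2)/N^2$ for all large $N$.
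\end{proposition}
\begin{proof}
See Appendix~\ref{app:tree}.
\end{proof}

\begin{remark}
The two-qubit protocol of~\cite{najafi} does not conflict with Proposition~\ref{prop:dim}. It carries one qubit coherently across each of its intermediate measurements. In our terminology it is a single run, whose output includes all the stored measurement results.
\end{remark}

\begin{remark}
For the MSE, the gap remains if $\theta$ is known to lie in a fixed arc $I$ of positive length and the risk is maximized over $I$. To see this, precede a protocol for $I$ by $O(\log N)$ single-qubit runs of length one. By Hoeffding's inequality, they locate an arbitrary phase to within $|I|/2$, except with probability $N^{-3}$. Attach a known phase gate to each later query so as to move the phase into $I$, and shift the final estimate back. The result is a protocol for the whole circle, with budget $N+O(\log N)$ and the same limiting bound on its risk. Proposition~\ref{prop:length} or~\ref{prop:dim} then applies to it.
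\end{remark}

\section{Performance Analysis Under a Shot Budget}

In some settings the dominant cost is preparation and readout, and the number of passes is nearly free~\cite{sergeevich,ferrie,hall}. A \emph{Ramsey shot} is a run that prepares any state of one qubit, applies $U_\theta^t$ for some integer $t\ge1$, and makes any measurement. All three choices may depend on earlier outcomes, and $t$ is unrestricted. In this model, the optimum can be found exactly.

\begin{proposition}\label{prop:shots}
Among all protocols that use at most $n$ Ramsey shots, the minimum of $\mathbb E[4\sin^2(\Delta/2)]$ is $2^{1-n}$. It is attained by the semiclassical Fourier transform.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:shots}.
\end{proof}

The performance of the semiclassical Fourier transform is known~\cite{berry}, so the new part is the lower bound. For comparison, $n$ entangled qubits with $1,2,\dots,2^{n-1}$ passes achieve an MSE asymptotic to $\pi^24^{-n}$~\cite{luis,vandam}. Removing entanglement therefore halves the exponential decay rate of the MSE per qubit, whatever adaptive rule is used.

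\section{Conclusions}

We have shown that classical feedforward cannot replace coherence in optimal phase estimation. A protocol approaches the optimal MSE, or the optimal confidence level, only if one coherent run contains almost all of its queries. Probes of bounded dimension therefore lose a constant factor, and in particular the exact Heisenberg limit is out of reach of entanglement-free interferometry. Under a shot budget, we have determined the loss exactly for Ramsey shots. Under a query budget, our compactness argument gives no numerical value for the gap, and the best constant for single-qubit protocols remains to be found.

\appendices

\section{Proof of Lemma~\ref{lem:stab}}\label{app:stab}

By the Fej\'er--Riesz theorem~\cite{szego}, $p(\theta+a)=|F(e^{i\theta})|^2$, where $F(z)=\sum_{j=0}^Nf_jz^j$ and $\|f\|_2=1$. Hence $J=f^\dagger A_Nf$ for a real symmetric matrix $A_N$ determined by the loss.

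Let $v$ be a real unit eigenvector for the smallest eigenvalue of $A_N$, and put $V(z)=\sum_jv_jz^j$. This eigenvalue bounds $J$, and hence every risk, from below. It is attained by preparing $\sum_jv_j|j\rangle$, applying the phases $e^{ij\theta}$, and measuring in the Fourier basis~\cite{vandam}. It therefore equals $R_N^*$.

Identify $v$ with the step function $v^N$ that equals $\sqrt{N+1}\,v_j$ on $[\frac{j}{N+1},\frac{j+1}{N+1})$. We claim that the gap above the smallest eigenvalue is at least some $\kappa>0$ for large $N$, and that $v^N\to g$ in $L^2[0,1]$ for a suitable choice of signs.

For loss~\eqref{eq:mse}, $A_N/N^2$ is tridiagonal with entries $-1,2,-1$. The eigenvalues of $A_N$ are $4N^2\sin^2\frac{j\pi}{2N+4}$ for $1\le j\le N+1$, and $v_j$ is proportional to $\sin\frac{\pi(j+1)}{N+2}$. The claim follows.

For loss~\eqref{eq:conf}, $A_N=I-B_N$, where
\begin{equation}
B_N(j,l)=\frac{\sin(c(j-l)/N)}{\pi(j-l)} .
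\end{equation}
On step functions, $B_N$ acts as the integral operator with the piecewise constant kernel $(N+1)B_N(j,l)$. These kernels converge uniformly to~\eqref{eq:sinc}, so the operators converge in norm. The claim follows because $\Lambda$ is a simple eigenvalue of a compact operator.

The claim gives $1-|\langle f,v\rangle|^2\le(J-R_N^*)/\kappa$. Choose the phase of $f$ so that $\langle f,v\rangle\ge0$. By the Cauchy--Schwarz inequality,
\begin{align}
\big\||F|^2-|V|^2\big\|_1&\le\|f-v\|_2\|f+v\|_2\nonumber\\
&=2\sqrt{1-\langle f,v\rangle^2}.
\end{align}

It remains to show that $\eta_N=\||V|^2-K_N\|_1$ tends to zero. For fixed real $x$,
\begin{equation}
\frac{V(e^{2\pi ix/N})}{\sqrt{N+1}}=\int_0^1v^N(s)\,e^{2\pi i\lfloor(N+1)s\rfloor x/N}ds,
\end{equation}
which converges to $\int_0^1g(s)e^{2\pi isx}ds$. Thus the probability densities $N^{-1}|V(e^{2\pi ix/N})|^2$ on $[-N/2,N/2]$ converge pointwise to $k$. By Scheff\'e's lemma, they converge in $L^1(\R)$. The densities $N^{-1}K_N(2\pi x/N)=\sum_jk(x+jN)$ on the same intervals also converge to $k$ in $L^1(\R)$. Hence $\eta_N\to0$.

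\section{Proof of Lemma~\ref{lem:prolate}}\label{app:prolate}

We use the following facts from~\cite{slepian}, with $\sigma=c/2$. We have $k=H^2$, where $H(x)$ is a real multiple of $\Psi(2\pi x/c)$ and $\Psi$ is the prolate spheroidal function of order zero. The function $\Psi$ is entire and even, has no zero in $[-1,1]$, and satisfies
\begin{equation}\label{eq:ode}
\big((u^2-1)\Psi'\big)'+(\sigma^2u^2-\tau)\Psi=0 .
\end{equation}
Here $\tau$ is the smallest eigenvalue of $f\mapsto-((1-u^2)f')'+\sigma^2u^2f$ on $[-1,1]$. Finally, among functions in $L^2(\R)$ with spectrum in $[-\frac12,\frac12]$, only the multiples of $H$ maximize the fraction of energy in $|x|\le c/2\pi$.

All zeros of $H$ are real. Indeed, suppose that $\zeta$ is a nonreal zero. Then $H(z)(z-\bar\zeta)/(z-\zeta)$ is entire, has the same exponential type as $H$, and has the same modulus on $\R$. By the Paley--Wiener theorem, it is a second maximizer, which is impossible.

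Testing the Rayleigh quotient with a constant gives $\tau\le\sigma^2/3$. For $u>1$, the function $w=\sqrt{u^2-1}\,\Psi$ satisfies $w''+Qw=0$ by~\eqref{eq:ode}, where
\begin{equation}
Q(u)=\sigma^2+\frac{\sigma^2-\tau}{u^2-1}+\frac1{(u^2-1)^2}.
\end{equation}
Since $Q$ is strictly decreasing, Sturm's comparison theorem~\cite{szego} shows that the gaps between consecutive positive zeros $x_1<x_2<\cdots$ of $H$ are strictly increasing.

Fix $h>0$. For each $m\ge1$, the difference $x_{j+m}-x_j$ is strictly increasing in $j$, so it equals $h$ at most once. It is also at least $m(x_2-x_1)$, so only finitely many $m$ can occur. Thus only finitely many pairs of positive zeros differ by $h$. The same holds for negative zeros by symmetry. Zeros of opposite signs that differ by $h$ lie in $[-h,h]$, and so are also finite in number.

\section{Proof of Lemma~\ref{lem:limit}}\label{app:limit}

Put $m_y=\int Lq_y\,d\mu$, so that $\sum_ym_y=1$, and define
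\begin{equation}
E(\theta)=\sum_y\big|L(\theta)q_y(\theta)-m_yK_N(\theta-a_y)\big| .
\end{equation}
Apply Lemma~\ref{lem:stab} to each $Lq_y/m_y$ with $m_y>0$. By the concavity of the square root, there are positive numbers $e_N\to0$ with $\|E\|_1\le e_N$.

\textit{Choice of a base point.} For a phase $\theta_0$, write $\theta(x)=\theta_0+2\pi x/N$. When $L(\theta_0)>0$, put
\begin{equation}
\ell_N(x)=\frac{L(\theta(x))}{L(\theta_0)},\qquad E_N(x)=\frac{E(\theta(x))}{L(\theta_0)} .
\end{equation}
Draw $\theta_0$ with density $L$. For each $x$, the mean of $\ell_N(x)+E_N(x)/e_N$ is then at most two. Since $\int\omega\,dx=4$, we can fix $\theta_0$ with $L(\theta_0)>0$ and
\begin{equation}\label{eq:base}
\int\omega\,\ell_N\,dx\le8,\qquad\int\omega\,E_N\,dx\le8e_N .
\end{equation}

Let $x_y=N(a_y-\theta_0)/2\pi$. Let $\nu_N$ be the measure that places mass $Nm_y/L(\theta_0)$ at each point of $x_y+N\Z$, for each $y$. By the definition of $K_N$,
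\begin{equation}\label{eq:approx}
|\ell_N-k*\nu_N|\le E_N\quad\text{on }\R .
\end{equation}

\textit{Compactness.} Since $\omega(a+u)\ge\omega(a)\omega(u)$, we have $\int\omega(x)k(x-a)\,dx\ge\omega(a)/C$. Together with~\eqref{eq:base} and~\eqref{eq:approx}, this gives $\int\omega\,d\nu_N\le C$. Along a subsequence, $\nu_N$ converges vaguely to a measure $\nu$ with $\int\omega\,d\nu\le C$. For fixed $x$, the ratio $k(x-a)/\omega(a)$ tends to zero as $|a|\to\infty$. Hence $k*\nu_N\to k*\nu$ pointwise.

Choose $\psi$ so that $\hat\psi$ is smooth, compactly supported, and equal to one on $[-1,1]$. The frequencies of $\ell_N$ lie in $[-d/N,d/N]$, so
\begin{equation}\label{eq:repro}
\ell_N(z)=\int\psi(z-x)\ell_N(x)\,dx,\qquad z\in\mathbb C .
\end{equation}
For $z$ in a compact set, $|\psi(z-x)|\le C\omega(x)$. By~\eqref{eq:base}, the entire functions $\ell_N$ are therefore locally uniformly bounded. Along a further subsequence, they converge locally uniformly to an entire function $\ell$, with $\ell(0)=1$ and $\int\omega\ell\,dx\le8$.

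By~\eqref{eq:base}, the convergence also holds for tempered distributions. Hence the spectrum of $\ell$ lies in $[-\delta,\delta]$. Since $E_N\to0$ locally in $L^1$, passing to the limit in~\eqref{eq:approx} gives $\ell=k*\nu$ almost everywhere, and thus everywhere by continuity. This proves (i).

\textit{Divisibility.} Let $U$ be as in (ii), and let $q_{N,U}(x)$ be the sum of $q_y(\theta(x))$ over all $y$ with $x_y\in U+N\Z$. This function takes values in $[0,1]$ on $\R$, and its frequencies have modulus at most $1-d/N$. As in~\eqref{eq:approx},
\begin{equation}\label{eq:approxU}
\big|\ell_N\,q_{N,U}-k*(\nu_N|_{U+N\Z})\big|\le E_N .
\end{equation}
The measures $\nu_N|_{U+N\Z}$ are dominated by $\nu_N$ and converge vaguely to $\nu|_U$. Their convolutions with $k$ therefore converge pointwise, as above.

Applying~\eqref{eq:repro} to $q_{N,U}$ gives a subsequence that converges locally uniformly to an entire function $q_U$. This function takes values in $[0,1]$ on $\R$ and has spectrum in $[-\rho,\rho]$. Passing to the limit in~\eqref{eq:approxU} proves (ii) on $\R$. Both sides of (ii) are entire, so the identity holds on $\mathbb C$.

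\section{Proof of Lemma~\ref{lem:none}}\label{app:none}

Suppose that $(\ell,\nu)$ exists. Then $\nu\ne0$ and $\ell\ge0$ on $\R$. By the Paley--Wiener--Schwartz theorem~\cite{hormander}, $\ell$ has exponential type, and each $q_U$ has exponential type at most $2\pi\rho$.

\textit{Step 1: Common zeros.} Let $\zeta$ be a complex zero of $\ell$, and let $a\in\supp\nu$. By (ii), $\int_Uk(\zeta-b)\,d\nu(b)=0$ for arbitrarily short open intervals $U$ containing $a$. Dividing by $\nu(U)$ and shrinking $U$ gives $k(\zeta-a)=0$. Thus
\begin{equation}\label{eq:common}
\{\zeta:\ell(\zeta)=0\}\subset\mathcal Z+a\quad\text{for every }a\in\supp\nu .
\end{equation}

\textit{Step 2: There are infinitely many zeros.} Otherwise, Hadamard's factorization theorem gives $\ell(z)=P(z)e^{\lambda z}$ for a polynomial $P$. The condition $\int\omega\ell\,dx<\infty$ forces $\operatorname{Re}\lambda=0$ and $\deg P=0$. Since $\ell\ge0$, it follows that $\ell$ is constant.

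By (ii), $k*(\nu|_U)$ then has spectrum in $[-\rho,\rho]$. Take $U$ with $\nu(U)>0$. The transform of $k*(\nu|_U)$ is the product of $\hat k$ and a nonzero entire function. By~\eqref{eq:khat}, it cannot vanish on all of $(\rho,1)$. This is a contradiction.

\textit{Step 3: The confidence loss.} By Step 2, \eqref{eq:common} and Lemma~\ref{lem:prolate}, the support of $\nu$ is a single point. Then $\ell$ is a positive multiple of a translate of $k$, so its spectrum is $[-1,1]$. This contradicts $\delta<1$ and proves the lemma for loss~\eqref{eq:conf}.

The remaining steps concern loss~\eqref{eq:mse}. By~\eqref{eq:ksine} and~\eqref{eq:common}, all zeros of $\ell$ are real. Translate $\ell$ and $\nu$ so that one zero is at the origin. Then~\eqref{eq:common} shows that
\begin{equation}\label{eq:lattice}
\supp\nu\subset\Z+\tfrac12,\qquad\{\zeta:\ell(\zeta)=0\}\subset\Z .
\end{equation}

\textit{Step 4: A quadrature formula.} We show that there is a constant $p>0$ such that
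\begin{equation}\label{eq:quad}
\int\varphi\,d\nu=p\int\varphi\,dx
\end{equation}
for every continuous $\varphi$ with spectrum in $[-\rho,\rho]$ and $|\varphi(x)|\le C(1+|x|)^{-2}$.

First let $\varphi$ be a Schwartz function with spectrum in $(\delta,1)$ or in $(-1,-\delta)$. By~\eqref{eq:khat}, we can write $\varphi=k*\varphi_1$, where $\varphi_1$ is a Schwartz function with the same spectrum. Since $k$ is even, (i) gives
\begin{equation}
\int\varphi\,d\nu=\int\varphi_1\ell\,dx=0 .
\end{equation}
By~\eqref{eq:lattice}, $e^{\pm2\pi ix}=-1$ on $\supp\nu$. Multiplying $\varphi$ by these exponentials, we see that $\int\varphi\,d\nu=0$ also when the spectrum of $\varphi$ lies in $(-\rho,0)$ or in $(0,\rho)$.

The restriction of $\hat\nu$ to $(-\rho,\rho)$ is therefore supported at the origin. Hence there is a polynomial $p$ such that $\int\varphi\,d\nu=\int\varphi p\,dx$ for all Schwartz functions with spectrum in $(-\rho,\rho)$.

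Fix a Schwartz function $\chi\ge0$ with $\chi(0)=1$ and spectrum in $(-\rho,\rho)$. Then $\chi*\nu=\chi*p$ is a polynomial of the same degree as $p$. It is nonnegative and not identically zero. It is also integrable against $\omega$, because $\int\omega(x)\chi(x-a)\,dx\le C\omega(a)$. Therefore $p$ is a positive constant, and
\begin{equation}\label{eq:flat}
\chi*\nu\equiv p\int\chi\,dx>0 .
\end{equation}

Now let $\varphi$ be as in~\eqref{eq:quad}. All its derivatives are bounded, since it is bounded and has compact spectrum. For $\frac12<t<1$, the function $\varphi(tx)\chi((1-t)x)$ is thus a Schwartz function with spectrum in $(-\rho,\rho)$. It satisfies~\eqref{eq:quad}, and dominated convergence as $t\to1$ proves~\eqref{eq:quad} for $\varphi$.

\textit{Step 5: A test function that violates the formula.} Let $S=\{s\in\Z:\ell(s)>0\}$. Since $\ell=k*\nu$ and $k(\pm\frac12)>0$,
\begin{equation}\label{eq:alive}
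b\in\supp\nu\ \Longrightarrow\ b-\tfrac12\in S\ \text{ and }\ b+\tfrac12\in S .
\end{equation}
Call $s\in S$ \emph{initial} if $s-1\notin S$. By~\eqref{eq:alive}, $s-\frac12\notin\supp\nu$ for every initial $s$.

There are infinitely many initial points. If not, $S$ is a finite union of intervals of integers. Its complement in $\Z$ is infinite by Step 2 and~\eqref{eq:lattice}, so it contains a half-line. By~\eqref{eq:alive}, $\nu$ vanishes on a half-line. Since $\chi$ decays rapidly and $\int\omega\,d\nu<\infty$, the function $\chi*\nu$ tends to zero along that half-line. This contradicts~\eqref{eq:flat}.

Fix $a\in\supp\nu$, and apply (ii) to a short interval around $a$. This gives an entire function $q$, with $0\le q\le1$ on $\R$, such that
\begin{equation}
\ell q=\nu(\{a\})\,k(\cdot-a).
\end{equation}
By~\eqref{eq:ksine}, $q$ vanishes at every point of $S$ other than $a\pm\frac12$. These zeros have order at least two, because $q\ge0$. Choose distinct initial points $s_1,s_2,s_3\notin\{a\pm\frac12\}$, and put
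\begin{equation}
\varphi(x)=q\big(x+\tfrac12\big)\,\frac{(x-a)^2(x-a+1)^2}{\prod_{j=1}^3\big(x+\frac12-s_j\big)^2}.
\end{equation}
The poles cancel, so $\varphi$ is entire and has exponential type at most $2\pi\rho$. On $\R$, it is nonnegative, not identically zero, and $O(|x|^{-2})$. By the Paley--Wiener theorem, its spectrum lies in $[-\rho,\rho]$, so~\eqref{eq:quad} applies.

Let $b\in\supp\nu$. By~\eqref{eq:alive}, the point $b+\frac12$ lies in $S$ and is not initial. The denominator of $\varphi(b)$ is therefore nonzero. Moreover, $q(b+\frac12)=0$ unless $b\in\{a,a-1\}$, and at these two points the polynomial in the numerator vanishes. Thus $\varphi=0$ on $\supp\nu$, and~\eqref{eq:quad} gives
\begin{equation}
0=\int\varphi\,d\nu=p\int\varphi\,dx>0 .
\end{equation}
This contradiction proves the lemma.

\section{Proofs of Propositions~\ref{prop:length} and~\ref{prop:dim}}\label{app:tree}

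Append single-qubit runs of length one, with trivial measurements, so that every path makes exactly $N$ queries. This does not change the risk. Given $\alpha\in(0,\frac12)$, let $\gamma(\alpha)$ be the constant in Proposition~\ref{prop:cut}.

Every path contains exactly one node $u$ such that $d_u<\alpha N$ and the run at $u$ brings the query count to at least $\alpha N$. Call $u$ \emph{regular} if the count after this run is at most $(1-\alpha)N$. The masses $m_u$ of all these nodes, regular or not, add up to one.

Let $u$ be regular, and let $v$ be a child of $u$. By~\eqref{eq:factor}, Proposition~\ref{prop:cut} applies with $L=L_v/m_v$. Summing over $v$, we find that the leaves below $u$ contribute at least
\begin{equation}\label{eq:regular}
m_u\big(R^*+\gamma(\alpha)\big)
\end{equation}
to the risk, for all large $N$.

\subsection{Proposition~\ref{prop:length}}

Take $\alpha=\beta/2$. If $T_{\max}\le(1-\beta)N$, the node $u$ on the executed path is regular. By Lemma~\ref{lem:stab}, the leaves below any other node $u$ contribute at least $m_uR_N^*$. Since $R_N^*\to R^*$, inequality~\eqref{eq:length} follows from~\eqref{eq:regular}, with $\gamma=\gamma(\alpha)/2$.

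If $T_N/N$ does not tend to one, then~\eqref{eq:length} keeps the risk away from $R^*$ along a subsequence. If $T_N/N\to1$, use one optimal run of length $T=T_N$. For loss~\eqref{eq:mse}, its risk is $(N/T)^2R_T^*$, which tends to $R^*$. For loss~\eqref{eq:conf}, its error has density at most $T+1$ with respect to $\mu$. Its risk is therefore at most $R_T^*+(T+1)(c/T-c/N)/\pi$, which also tends to $R^*$.

\subsection{Proposition~\ref{prop:dim}}

Suppose that $u$ is not regular. Let $\{M_v\}$ be the final measurement of its run, so that $\sum_v\operatorname{Tr}M_v\le D$. For every $\theta$, outcome $v$ has probability at most $\operatorname{Tr}M_v$. Each leaf $y$ below $v$ thus satisfies
\begin{equation}
L_y\le(\operatorname{Tr}M_v)\,L_u\,q_{y|v}.
\end{equation}
Both $L_u$ and $q_{y|v}$ have degree less than $\alpha N$. By the Fej\'er--Riesz theorem and the Cauchy--Schwarz inequality, a member of $\cT_n$ is at most $n+1$ times its mean. Also, $\sum_y\int L_uq_{y|v}\,d\mu=m_u$ for each $v$. It follows that, for any fixed $b>0$,
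\begin{equation}\label{eq:long}
\Pr\big\{|\Delta|\le b/N\,\big|\,u\big\}\le\frac{D(2\alpha N+1)\,b}{\pi N}.
\end{equation}

For loss~\eqref{eq:mse}, take $b=2\pi$ and $\alpha=1/(16D)$. The bound in~\eqref{eq:long} is $\frac14+o(1)$, so the conditional risk given $u$ is at least $3\pi^2-o(1)$.

For loss~\eqref{eq:conf}, take $b=c$ and $\alpha=\min\{\frac14,\pi\Lambda/(4Dc)\}$. The bound in~\eqref{eq:long} is at most $\Lambda/2+o(1)$, so the conditional risk is at least $R^*+\Lambda/2-o(1)$.

In both cases, the $o(1)$ terms depend only on $N$, $D$ and the loss. Combining these bounds with~\eqref{eq:regular} proves the proposition.

\section{Proof of Proposition~\ref{prop:shots}}\label{app:shots}

By averaging, it suffices to consider protocols whose only randomness comes from the shots. Put $z=e^{i\theta}$. An outcome of a shot with $t$ passes has probability $A+\operatorname{Re}(Bz^t)$, where $|B|\le A$. The numbers $A$ add up to one over the outcomes of that shot. We can write this probability as $|b+b'z^t|^2$, where
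\begin{equation}
|b|^2=\frac{A(1+u)}2,\qquad|b'|^2=\frac{A(1-u)}2
\end{equation}
for some $u\in[0,1]$.

Consider a leaf $y$ reached after $n_y\le n$ shots. Its contribution to the MSE is the squared $L^2(\mu)$ norm of the polynomial
\begin{equation}
(z-e^{ia_y})\prod_{j=1}^{n_y}\big(b_j+b_j'z^{t_j}\big).
\end{equation}
Apply Parseval's identity, and keep only the constant term and the term of degree $1+\sum_jt_j$. The contribution is at least
\begin{equation}
2^{-n_y}\Big(\prod_jA_j\Big)\Big[\prod_j(1+u_j)+\prod_j(1-u_j)\Big].
\end{equation}
The bracket is twice the sum of the elementary symmetric polynomials of even degree in the $u_j$, so it is at least two. The products $\prod_jA_j$ add up to one over the leaves. Hence the MSE is at least $2^{1-n}$.

Conversely, the semiclassical Fourier transform~\cite{griffiths} uses $n$ shots, with $2^{n-1},\dots,2,1$ passes. It returns each estimate $a\in2\pi2^{-n}\Z$ on the circle with probability
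\begin{equation}
4^{-n}\Big|\sum_{l=0}^{2^n-1}e^{il(\theta-a)}\Big|^2 .
\end{equation}
Multiplying by the loss $|1-e^{i(\theta-a)}|^2$ gives $4^{-n}|1-e^{i2^n(\theta-a)}|^2$, whose mean is $2\cdot4^{-n}$. There are $2^n$ estimates, so the MSE equals $2^{1-n}$.

\end{document}
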